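\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\ep}{\epsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spe}{\mathrm{Sp}_{\mathrm{ess}}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\proofname}{\textbf{\upshape Proof}}

\begin{document}

\title[Dirac operators with $\delta$-shell interactions by reflection]
{Self-adjointness and Essential Spectrum of Dirac Operators with
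$\delta$-Shell Interactions by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma\subset\rr^3$ be the boundary of a bounded $C^2$ domain or a locally
deformed plane. We give a short proof of Benhellal's theorem on the
self-adjointness and the domain of
$-i\alpha\cdot\nabla+m\beta+(\ep I_4+\mu\beta+\eta(\alpha\cdot N))\delta_\Sigma$,
for both non-critical and critical couplings. A reflection across $\Sigma$ turns
the transmission condition into continuity, and the theorem then follows from
one algebraic identity. No singular integral has to be estimated. The same
reflection determines the essential spectrum in the critical case, extending a
formula of Benhellal and Pankrashkin. In particular, the formula previously
stated for locally deformed planes holds only for the flat plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

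This paper concerns the free Dirac operator $\HH=-i\alpha\cdot\nabla+m\beta$ in
$\rr^3$, with $m>0$, perturbed by electrostatic, Lorentz scalar and magnetic
interactions on a surface $\Sigma$ with unit normal $N$:
\[
\HH_\kappa=\HH+(\ep I_4+\mu\beta+\eta(\alpha\cdot N))\delta_\Sigma,
\qquad \kappa=(\ep,\mu,\eta)\in\rr^3 .
\]
The coupling is called critical when $\sgn(\kappa):=\ep^2-\mu^2-\eta^2$
equals $4$.

For compact surfaces, self-adjointness with non-critical electrostatic couplings
is due to Arrizabalaga, Mas and Vega \cite{AMV}; see \cite{BEHL} for the
combination with a scalar term. The critical electrostatic case was settled in
\cite{OBV,BH}. Benhellal \cite[Theorem 3.1]{B} treated all $\kappa$ with
$\sgn(\kappa)\ne0$, on compact $C^2$ surfaces and on locally deformed planes.
His theorem says that $\HH_\kappa$ is self-adjoint with a piecewise $H^1$ domain
if $\sgn(\kappa)\neq4$, and essentially self-adjoint with an explicit closure if
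$\sgn(\kappa)=4$.

The proof in \cite{B} takes place on $\Sigma$. It needs the mapping properties
of the Cauchy singular integral $C_\Sigma$, the identity
$(C_\Sigma(\alpha\cdot N))^2=-1/4$ and, above all, the boundedness of the
anticommutator $\{\alpha\cdot N,C_\Sigma\}$ from $H^{-1/2}$ to $H^{1/2}$.
Boundary integral operators remain the main tool in later work
\cite{BHSS,BBM,BBHP}. On smooth surfaces one can instead invoke the general
theory of elliptic boundary problems \cite{Ra,GUV}. The congruence of \cite{DP}
transfers self-adjointness from one coupling to another, but needs a known case
to start from.

Our main purpose is to prove Benhellal's theorem in full without these tools.
Let $\rho$ be the reflection across $\Sigma$ along the normal lines. By the
chain rule, $u\mapsto(\alpha\cdot N)\,u\circ\rho$ anticommutes with
$\alpha\cdot\nabla$, up to terms in which every derivative of $u$ is multiplied
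by the distance to $\Sigma$. From this map we build an operator $B$ with two
properties:
\[
u\text{ satisfies the transmission condition}\iff u+Bu\in H^1(\rr^3)^4,
\qquad
B^2=\frac{\sgn(\kappa)}4\ \text{ near }\Sigma .
\]
Thus, near $\Sigma$, the operator $1+B$ is invertible in the non-critical case
and is twice a projection in the critical case. Each half of the theorem follows
in a few lines, for both kinds of surface at once.

We then turn to the other principal statement of \cite{B}. Theorem 4.2 there
asserts that, for critical couplings on a locally deformed plane,
\begin{equation}\label{claim}
\Spe(\overline{\HH_\kappa})=(-\infty,-m]\cup\Big\{-\frac{m\mu}{\ep}\Big\}
\cup[m,+\infty).
\end{equation}
For compact $C^\infty$ surfaces and $\eta=0$, however, Benhellal and Pankrashkin
\cite{BP} later found, by pseudodifferential calculus, an interval around
$-m\mu/\ep$ whose length depends on the curvature. We use the reflection to
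prove their formula for all the surfaces and all the critical couplings of
\cite{B}. It follows that \eqref{claim} is true for the plane and \emph{false}
for every non-trivial local deformation of it.

Several ingredients are borrowed. Reflection across an interface is a familiar
device for scalar problems with sign-changing coefficients \cite{BCC,Ng}, and
gluing by $\alpha\cdot N$ underlies the doubling of Dirac operators \cite{BW}.
The material of Section \ref{sec2} and Proposition \ref{adjoint} is standard
(see \cite{OBV,BH,BEHL,B}); we include the short proofs. The algebra of $1\pm B$,
including the approximating sequence in the critical case, parallels that of the
boundary operators $\Lambda_\pm$ in \cite{B}. To our knowledge, the operator $B$
and its use for shell interactions are new.

\textbf{Organisation of the paper.} Section \ref{sec2} fixes the notation and
defines $\HH_\kappa$. Section \ref{sec3} proves the main result, Theorem
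\ref{main}. Section \ref{sec4}, which is not needed for that proof, computes the
essential spectrum in the critical case (Theorem \ref{ess}).

\section{Notations and Preliminaries}\label{sec2}

The surface $\Sigma$ separates two open sets $\Omega_\pm$, and $N$ points out of
$\Omega_+$. As in \cite{B}, one of the following is assumed:
\begin{itemize}
\item[(H1)] $\Omega_+$ is a bounded $C^2$ domain.
\item[(H2)] $\Sigma=\{x\in\rr^3:x_3=\nu\phi(x_1,x_2)\}$, with $\nu\ge0$ and
$\phi\in C^2_c(\rr^2,\rr)$.
\end{itemize}
The $4\times4$ matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian,
anticommute pairwise, and have square $I_4$. We write $n=\alpha\cdot N$ and
$M=\ep I_4+\mu\beta+\eta n$. Since $N$ is Lipschitz, both act boundedly on
$H^{\pm1/2}(\Sigma)^4$. Norms and scalar products without a subscript are those
of $L^2$ in the volume, and $\langle\cdot,\cdot\rangle_\Sigma$ is the pairing of
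$H^{-1/2}(\Sigma)^4$ with $H^{1/2}(\Sigma)^4$. We use three textbook facts.
\begin{itemize}
\item[(F1)] (Plancherel.) If $u$ and the distribution $\alpha\cdot\nabla u$ are
in $L^2(\rr^3)^4$, then $u\in H^1(\rr^3)^4$ and
$\|\nabla u\|=\|\alpha\cdot\nabla u\|$. Also
$\HH:L^2(\rr^3)^4\to H^{-1}(\rr^3)^4$ is an isomorphism.
\item[(F2)] (Traces, \cite[Chapter 3]{Mc}.) The traces
$H^1(\Omega_\pm)\to H^{1/2}(\Sigma)$ are bounded, have bounded right inverses,
and have kernels $H^1_0(\Omega_\pm)$.
\item[(F3)] (Normal coordinates, \cite[Section 14.6]{GT}.) Let $d$ be the signed
distance to $\Sigma$, negative in $\Omega_+$. For small $r>0$, the map
$(x,t)\mapsto x+tN(x)$ is a $C^1$ diffeomorphism of $\Sigma\times(-r,r)$ onto
$U=\{|d|<r\}$. On $U$, the function $d$ is $C^2$ with bounded and uniformly
continuous Hessian, and $N:=\nabla d$ extends the normal and is constant on
normal lines.
\end{itemize}
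Under (H2) these facts hold with uniform constants, because $\Sigma$ is flat
outside a compact set.

\subsection{The maximal domain}
Let $D$ denote $-i\alpha\cdot\nabla$ acting on distributions on
$\rr^3\setminus\Sigma$, and let $D_m=D+m\beta$. Put
\[
X=\{u\in L^2(\rr^3)^4: Du\in L^2\},\qquad
X^1=H^1(\Omega_+)^4\oplus H^1(\Omega_-)^4 .
\]
The space $X$ is a Hilbert space for $\|u\|_X^2=\|u\|^2+\|Du\|^2$. For
$u\in X^1$, let $u_\pm$ be the traces from $\Omega_\pm$, and set
\[
\Gamma_0u=in(u_+-u_-),\qquad \Gamma_1u=\tfrac12(u_++u_-).
\]
By (F2), $(\Gamma_0,\Gamma_1):X^1\to H^{1/2}(\Sigma)^4\times H^{1/2}(\Sigma)^4$
has a bounded right inverse. For $u,v\in X^1$ the divergence theorem gives
\begin{equation}\label{green}
\langle Du,v\rangle-\langle u,Dv\rangle
=\langle\Gamma_1u,\Gamma_0v\rangle_\Sigma
-\langle\Gamma_0u,\Gamma_1v\rangle_\Sigma .
\end{equation}

\begin{lemma}\label{basic} The space $X$ has the following properties.
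\begin{itemize}
\item[(i)] $X^1$ is dense in $X$.
\item[(ii)] The traces extend to bounded maps $X\to H^{-1/2}(\Sigma)^4$, and
\eqref{green} holds for $u\in X$ and $v\in X^1$. For $u\in X$,
\begin{equation}\label{jump}
\HH u=D_mu+(\Gamma_0u)\delta_\Sigma\quad\text{in }\mathcal D'(\rr^3)^4,
\end{equation}
and $\Gamma_0u=0$ if and only if $u\in H^1(\rr^3)^4$.
\item[(iii)] If $\theta\in C^1(\rr^3)$ vanishes on $\Sigma$, and $\theta$ and
$\nabla\theta$ are bounded, then $u\mapsto\theta u$ is bounded from $X$ to
$H^1(\rr^3)^4$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u$ be orthogonal to $X^1$ in $X$, and put $v=Du$. Testing with
$1_{\Omega_\pm}\psi$, where $\psi\in C_c^\infty(\rr^3)^4$, gives
$-i\alpha\cdot\nabla(1_{\Omega_\pm}v)=-1_{\Omega_\pm}u$ on $\rr^3$. By (F1),
$1_{\Omega_\pm}v\in H^1(\rr^3)^4$. These functions vanish on one side of
$\Sigma$, so by (F2) $v$ is an $H^1$ limit of test functions on
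$\rr^3\setminus\Sigma$. Hence
$\|Du\|^2=\langle Du,v\rangle=\langle u,Dv\rangle=-\|u\|^2$, and $u=0$.

(ii) By \eqref{green} and the right inverse of $(\Gamma_0,\Gamma_1)$, we have
$\|\Gamma_ku\|_{H^{-1/2}}\le C\|u\|_X$ for $u\in X^1$ and $k=0,1$. The extensions
now follow from (i). Taking $v\in C_c^\infty(\rr^3)^4$ in \eqref{green} gives
\eqref{jump}, and (F1) gives the last assertion.

(iii) Multiplication by $\theta$ is bounded on $X$. We have
$\Gamma_0(\theta u)=0$ for $u\in X^1$, hence for all $u\in X$. Apply (ii)
and (F1).
\end{proof}

\subsection{The layer potential and the operator
\texorpdfstring{$\HH_\kappa$}{H}}
Assume $\sgn(\kappa)\ne0$, so that
$M^{-1}=(\ep I_4-\mu\beta-\eta n)/\sgn(\kappa)$. For $g\in H^{-1/2}(\Sigma)^4$ we
have $g\delta_\Sigma\in H^{-1}(\rr^3)^4$, and the layer potential of $g$ is
$\Phi[g]=\HH^{-1}(g\delta_\Sigma)\in L^2(\rr^3)^4$. Since $D_m\Phi[g]=0$, the map
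$\Phi$ is bounded into $X$, and \eqref{jump} gives $\Gamma_0\Phi[g]=g$. We define
two bounded operators on $H^{-1/2}(\Sigma)^4$ by
\[
C_\Sigma=\Gamma_1\Phi,\qquad \Lambda_+=M^{-1}+C_\Sigma .
\]
These are the operators of \cite{B}, where their extensions from $L^2$ to
$H^{-1/2}$ carry a tilde. Indeed, let $E$ be the fundamental solution of $\HH$.
The classical Plemelj--Sokhotski formula (see \cite[Lemma 3.3]{AMV}) says that,
for $g$ in the dense subspace $C^1_c(\Sigma)^4$, the boundary values of $\Phi[g]$
are $\mp\frac i2ng+\mathrm{p.v.}\int_\Sigma E(\cdot-y)g(y)\,\mathrm dS(y)$. Their
mean is thus the principal value integral. This formula serves only to match the
notation, and no proof below uses it.

\begin{definition}
Write $t_\Sigma u$ for the trace of $u\in H^1(\rr^3)^4$. The operator
$\HH_\kappa$ is given by $\HH_\kappa(u+\Phi[g])=\HH u$ on
\[
\dom(\HH_\kappa)=\{u+\Phi[g]:u\in H^1(\rr^3)^4,\ g\in L^2(\Sigma)^4,\
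t_\Sigma u=-\Lambda_+[g]\}.
\]
\end{definition}

\begin{lemma}\label{dictionary}
Each $\varphi\in X$ is uniquely of the form $u+\Phi[g]$ with $u\in H^1(\rr^3)^4$
and $g\in H^{-1/2}(\Sigma)^4$, and then $D_m\varphi=\HH u$. We have
$\varphi\in X^1$ if and only if $g\in H^{1/2}(\Sigma)^4$. The condition
$t_\Sigma u=-\Lambda_+[g]$ is equivalent to the transmission condition
\begin{equation}\label{TC}
\Gamma_0\varphi+M\Gamma_1\varphi=0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(ii), $\varphi-\Phi[g]\in H^1(\rr^3)^4$ exactly when
$g=\Gamma_0\varphi$, and $D_m\varphi=\HH u$ because $D_m\Phi[g]=0$. If
$g\in H^{1/2}(\Sigma)^4$, choose $w\in X^1$ with $\Gamma_0w=g$. Then
$\varphi-w\in H^1(\rr^3)^4$, so $\varphi\in X^1$. The converse is (F2). Finally,
$\Gamma_0\varphi+M\Gamma_1\varphi=M(t_\Sigma u+\Lambda_+[g])$.
\end{proof}

\section{Self-adjointness of \texorpdfstring{$\HH_\kappa$}{H}}\label{sec3}

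The goal of this section is the following result, which is
\cite[Theorem 3.1]{B}.

\begin{theorem}\label{main}
Let $\Sigma$ satisfy {\rm(H1)} or {\rm(H2)}, and let $\sgn(\kappa)\neq0$.
\begin{itemize}
\item[(i)] For $\sgn(\kappa)\ne4$, the operator $\HH_\kappa$ is self-adjoint, and
\[
\dom(\HH_\kappa)=\{u+\Phi[g]:u\in H^1(\rr^3)^4,\ g\in H^{1/2}(\Sigma)^4,\
t_\Sigma u=-\Lambda_+[g]\}\subset X^1 .
\]
\item[(ii)] For $\sgn(\kappa)=4$, it is essentially self-adjoint, and
\[
\dom(\overline{\HH_\kappa})=\{u+\Phi[g]:u\in H^1(\rr^3)^4,\
g\in H^{-1/2}(\Sigma)^4,\ t_\Sigma u=-\Lambda_+[g]\}.
\]
\end{itemize}
\end{theorem}

Let $A$ be the restriction of $D_m$ to the functions of $X$ satisfying
\eqref{TC}, and let $A_1$ be its restriction to $\dom(A)\cap X^1$. By Lemma
\ref{dictionary}, the sets displayed in (i) and (ii) are $\dom(A_1)$ and
$\dom(A)$ respectively, and
\begin{equation}\label{sandwich}
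A_1\subset\HH_\kappa\subset A .
\end{equation}

\begin{proposition}\label{adjoint}
We have $A_1^*=A$.
\end{proposition}

\begin{proof}
Since $C_c^\infty(\rr^3\setminus\Sigma)^4\subset\dom(A_1)$, the adjoint exists
and is a restriction of $D_m$ on $X$. For $u\in X$ and $v\in\dom(A_1)$, formula
\eqref{green} reads
\[
\langle D_mu,v\rangle-\langle u,A_1v\rangle
=-\langle\Gamma_0u+M\Gamma_1u,\Gamma_1v\rangle_\Sigma .
\]
Here $\Gamma_1v$ ranges over all of $H^{1/2}(\Sigma)^4$, because
$(\Gamma_0,\Gamma_1)$ is onto.
\end{proof}

We now introduce the reflection. The map $\rho(x)=x-2d(x)N(x)$ is a $C^1$
involution of $U$ that fixes $\Sigma$ pointwise, and
\[
d\circ\rho=-d,\qquad N\circ\rho=N,\qquad \rho'=I_3-2N\otimes N-2d\,\nabla^2d .
\]
Fix $\chi=\chi_0(d)$, where $\chi_0\in C_c^\infty(-r,r)$ is real, even, and equal
to $1$ near $0$. Set
\[
R_0u=n\,(u\circ\rho)\ \text{ on }U,\qquad R_0u=0\ \text{ off }U,\qquad
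R=\chi R_0 .
\]
Then $R$ is bounded on $L^2$ and on $X^1$, and it commutes with $\chi$. With
$s=1_{\Omega_-}-1_{\Omega_+}$, we have
\begin{equation}\label{algebra}
R^2=\chi^2,\qquad R\beta=-\beta R,\qquad Rs=-sR .
\end{equation}

\begin{lemma}\label{reflection}
The operator $R$ is bounded on $X$, and $(Ru)_\pm=nu_\mp$ for all $u\in X$.
\end{lemma}

\begin{proof}
Let $u\in X^1$. The anticommutation relations give
$\sum_j\alpha_j\partial_jn=\Delta d$ and $\alpha_kn-2N_k=-n\alpha_k$. By the
chain rule we therefore have, on $U\setminus\Sigma$,
\[
\alpha\cdot\nabla(R_0u)=(\Delta d)\,u\circ\rho-R_0(\alpha\cdot\nabla u)
-2d\sum_{j,k}(\partial_j\partial_kd)\,\alpha_jn\,(\partial_ku)\circ\rho .
\]
Put $\tau=\chi d$, $S=(\nabla^2d)\circ\rho$ and
$b=(\operatorname{div}(\chi N))\circ\rho$. Since $(\nabla^2d)N=0$, the matrix
$\sum_j(\partial_j\partial_kd)\alpha_j$ anticommutes with $n$, and
$S\nabla\tau=0$. Hence
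\begin{equation}\label{anti}
DRu+RDu=R_0Qu,\qquad\text{where}\quad
Qu=-ib\,nu+2i\sum_{j,k}S_{jk}\,\alpha_j\partial_k(\tau u).
\end{equation}
As $\tau$ vanishes on $\Sigma$, Lemma \ref{basic}(iii) shows that $Q:X\to L^2$ is
bounded. Thus $\|Ru\|_X\le C\|u\|_X$ on $X^1$, where the trace formula is
evident. By density, the bound, the trace formula and \eqref{anti} hold on $X$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{main}}]
Define
\[
B=\tfrac i2\,s\,\big(\eta\chi+(\ep-\mu\beta)R\big).
\]
By Lemma \ref{reflection}, $B$ is bounded on $X$, and it preserves $X^1$. Since
$\Gamma_0(\frac i2sw)=n\Gamma_1w$ and $\Gamma_1Ru=n\Gamma_1u$, we have
$\Gamma_0Bu=n(\eta+(\ep-\mu\beta)n)\Gamma_1u=M\Gamma_1u$. Lemma \ref{basic}(ii)
then gives, for $u\in X$,
\begin{equation}\label{key1}
u\in\dom(A)\iff(1+B)u\in H^1(\rr^3)^4 .
\end{equation}
Moreover, by \eqref{algebra},
\begin{equation}\label{key2}
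B^2=-\tfrac14\big(\eta\chi-(\ep-\mu\beta)R\big)\big(\eta\chi+(\ep-\mu\beta)R\big)
=\frac{\sgn(\kappa)}4\,\chi^2 .
\end{equation}
Note also that $1-\chi^2$ maps $X$ into $H^1(\rr^3)^4$, by Lemma
\ref{basic}(iii).

(i) Let $\sgn(\kappa)\ne4$ and $u\in\dom(A)$. By \eqref{key1} and \eqref{key2},
\[
\Big(1-\frac{\sgn(\kappa)}4\Big)u
=(1-B)(1+B)u-\frac{\sgn(\kappa)}4(1-\chi^2)u\ \in X^1 .
\]
So $A_1=A=A_1^*$, and this operator is $\HH_\kappa$ by \eqref{sandwich}.

(ii) Let $\sgn(\kappa)=4$ and $u\in\dom(A)$. Choose $f_j\in X^1$ with $f_j\to u$
in $X$, and set
\[
u_j=\tfrac12(1+B)u+\tfrac12(1-B)f_j=u+\tfrac12(1-B)(f_j-u).
\]
The first expression shows that $u_j\in X^1$, and the second that $u_j\to u$ in
$X$. By \eqref{key2},
\[
(1+B)u_j=(1+B)u+\tfrac12(1-\chi^2)(f_j-u)\in H^1(\rr^3)^4,
\]
so $u_j\in\dom(A_1)$. Hence $\overline{A_1}=A=A_1^*$. By \eqref{sandwich}, this
self-adjoint operator is $\overline{\HH_\kappa}$.
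\end{proof}

\begin{remark}
The second model of \cite{B} has $M=\zeta\gamma_5+i\upsilon\beta n$, where
$\gamma_5=-i\alpha_1\alpha_2\alpha_3$. For it, take
$B=\frac i2s(\zeta\gamma_5R-i\upsilon\chi\beta)$. Then $\Gamma_0B=M\Gamma_1$ and
$B^2=\frac14(\zeta^2+\upsilon^2)\chi^2$. The same proof therefore gives the
statements on self-adjointness and domains in \cite[Theorems 5.1 and 5.2]{B}.
\end{remark}

\section{Spectral properties in the critical case}\label{sec4}

Throughout this section $\sgn(\kappa)=4$, so that $\overline{\HH_\kappa}=A$. Let
$k_1,k_2$ be the eigenvalues of $S$ on $N^\perp$. On $\Sigma$ they are the
principal curvatures. Put
\[
K_\Sigma=\max_\Sigma|k_1-k_2|,\qquad q=\frac\mu\ep\in(-1,1),\qquad
\gamma=\sqrt{1-q^2}.
\]

\begin{theorem}\label{ess}
Let $\Sigma$ satisfy {\rm(H1)} or {\rm(H2)}, and let $\sgn(\kappa)=4$. Then
\[
\Spe(\overline{\HH_\kappa})=(-\infty,-m]\cup
\Big[-\frac{m\mu}\ep-\frac{\gamma K_\Sigma}4,\
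-\frac{m\mu}\ep+\frac{\gamma K_\Sigma}4\Big]\cup[m,+\infty).
\]
If $\Sigma$ is a plane, this set is the whole spectrum.
\end{theorem}

For $\eta=0$ we have $\gamma/4=1/(2|\ep|)$, which is the constant of \cite{BP}.

\begin{corollary}
Under {\rm(H2)}, formula \eqref{claim} holds if and only if $\nu\phi\equiv0$.
\end{corollary}

\begin{proof}
Since $|q|<1$, formula \eqref{claim} is equivalent to $K_\Sigma=0$, which holds
for the plane. Conversely, suppose $k_1=k_2$ on $\Sigma$, and view $N$ as a
function of $(x_1,x_2)$. Then $\partial_jN$ is parallel to
$\partial_j(x_1,x_2,\nu\phi)$, so $\partial_2N_1=\partial_1N_2=0$. As $N_1$ and
$N_2$ have compact support, they vanish. Thus $\nu\phi\equiv0$.
\end{proof}

\begin{remark}
Part {\rm(c)} of the proof of \cite[Theorem 4.2]{B} uses that
$0\notin\Spe(G_0^a)$, for an operator $G_0^a$ attached to the plane. That
operator is a Fourier multiplier whose symbol is $O(|\xi|^{-1})$ at infinity, so
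$0$ does lie in its essential spectrum.
\end{remark}

\subsection{Reduction to one transmission condition}
Let $T_m$ be the restriction of $D_m$ to $\{u\in X:u_+=nu_-\}$. The next lemma
combines the congruence of \cite{DP} with a change of gauge as in \cite{Mas}.

\begin{lemma}\label{congruence}
The operator $T_m$ is self-adjoint, and $\dom(T_m)\cap X^1$ is a core for it.
There is a bounded invertible operator $\mathcal G$ on $L^2(\rr^3)^4$ such that,
for all $\lambda\in\rr$,
\[
\mathcal G^*(A-\lambda)\mathcal G=\gamma\,(T_{m'}-\lambda'),\qquad
m'=\frac{m+q\lambda}\gamma,\qquad \lambda'=\frac{\lambda+qm}\gamma .
\]
\end{lemma}

\begin{proof}
Put $Z=(\ep-\mu\beta)n$ and $z=2-i\eta$, so that $Z^2=\ep^2\gamma^2=|z|^2$.
Multiplied by $-2in$, condition \eqref{TC} becomes
$(z-iZ)u_+=(\bar z+iZ)u_-$. We have $(z-iZ)(z+iZ)=4z\ne0$ and
$(z-iZ)iZ=z(\bar z+iZ)$. The condition is therefore $u_+=iz^{-1}Zu_-$.

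The matrix $G=(I_4-q\beta)^{1/2}$ satisfies $G\alpha_jG=\gamma\alpha_j$, whence
$Z=\ep G^2n=\ep\gamma\,GnG^{-1}$. Let $\mathcal G$ be multiplication by
$(i\ep\gamma/z)G$ on $\Omega_+$ and by $G$ on $\Omega_-$, and note that
$|i\ep\gamma/z|=1$. Then $\mathcal G$ is an automorphism of $X$ and of $X^1$, and
it maps $\dom(T_m)$ onto $\dom(A)$. Moreover,
\[
\mathcal G^*(D_m-\lambda)\mathcal G=\gamma D+(m\beta-\lambda)(I_4-q\beta)
=\gamma(D_{m'}-\lambda').
\]
The first assertion now follows from $\overline{A_1}=A=A^*$, since a change of
mass is a bounded symmetric perturbation.
\end{proof}

For $u\in\dom(T_m)$, Lemma \ref{reflection} gives $(Ru)_\pm=u_\pm$. So
$Ru\in\dom(T_m)$, and $u-Ru$ lies in $H^1(\rr^3)^4$ and has zero trace. We apply
Hardy's inequality $\int_0^r|w/t|^2\,\mathrm dt\le4\int_0^r|w'|^2\,\mathrm dt$,
valid when $w(0)=0$, on the normal segments. Since $R_0^*=|\det\rho'|R_0$ and
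$|\det\rho'|-\chi=O(|d|)$ on $U$, we obtain
\begin{equation}\label{hardy}
\|d^{-1}(u-Ru)\|_{L^2(U)}+\|d^{-1}(u-R_0^*u)\|_{L^2(U)}\le C\|u\|_X,
\qquad u\in\dom(T_m).
\end{equation}
Note also that \eqref{anti} holds with $D_m$ in place of $D$, because
$R\beta=-\beta R$.

\subsection{The spectrum in the gap}

\begin{proposition}\label{model}
Let $m>0$, $T=T_m$ and $\lambda\in(-m,m)$.
\begin{itemize}
\item[(a)] If $\Sigma$ is a plane and $\lambda\neq0$, then
$\lambda\notin\Sp(T)$.
\item[(b)] If $\lambda\in\Spe(T)$, then $|\lambda|\le K_\Sigma/4$.
\item[(c)] If $|\lambda|\le K_\Sigma/4$, then $\lambda\in\Spe(T)$.
\end{itemize}
\end{proposition}

\begin{proof}[\textbf{\upshape Proof of (a)}]
For a plane, the computation in Lemma \ref{reflection} applies with $U=\rr^3$ and
$\chi=1$, and gives $Q=0$. Then $R$ is unitary and $TR=-RT$. Suppose that
$\|v_j\|=1$ and $(T-\lambda)v_j\to0$. Then $(T+\lambda)Rv_j\to0$, and
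$\langle v_j,Rv_j\rangle\to0$ because $\lambda\ne-\lambda$. So
$w_j=v_j-Rv_j$ satisfies $\|w_j\|^2\to2$ and $\|Tw_j\|^2\to2\lambda^2$. But
$w_j\in H^1(\rr^3)^4$, so $\|Tw_j\|=\|\HH w_j\|\ge m\|w_j\|$, a contradiction.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of (b)}]
We may assume $\lambda\ne0$. Take $v=v_j\in\dom(T)\cap X^1$ with $\|v\|=1$,
$v\rightharpoonup0$ and $(T-\lambda)v\to0$. We drop the index $j$ throughout.

\emph{Step 1: $v$ concentrates on $\Sigma$.} Let $\theta_L$ be a smooth cutoff,
equal to $0$ for $|x|\le L$ and to $1$ for $|x|\ge2L$, with
$|\nabla\theta_L|\le C/L$. For large $L$, the function $\theta_Lv$ lies in the
domain of $\HH$ under (H1), and in that of the operator $T$ of the plane under
(H2). By (a), $\lambda$ is in the resolvent set in both cases, so
$\|\theta_Lv\|\le C/L+o(1)$. By Lemma \ref{basic}(iii) and Rellich's theorem,
$v\to0$ in $L^2_{\rm loc}(\rr^3\setminus\Sigma)$. Hence
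\begin{equation}\label{conc}
\|v\|_{L^2(|d|>\delta)}\to0\quad\text{for every }\delta>0 .
\end{equation}
With \eqref{hardy}, this gives $Rv-v\to0$ and $R_0^*v-v\to0$ in $L^2$.

Put $p=\tau v\in H^1(\rr^3)^4$ and $\partial_N=N\cdot\nabla$. We have
$n(\alpha\cdot\nabla)p=(\partial_N\tau)v+i\tau nDv$ and
$Dv=(\lambda-m\beta)v+o(1)$. So \eqref{conc} and (F1) give
\begin{equation}\label{p}
\|p\|\to0,\qquad \|n(\alpha\cdot\nabla)p-v\|\to0,\qquad \|\nabla p\|\to1 .
\end{equation}

\emph{Step 2: two identities.} By \eqref{anti} and the symmetry of $T$,
\[
\langle Qv,R_0^*v\rangle=\langle Rv,Tv\rangle+\langle RTv,v\rangle\to2\lambda .
\]
The sequence $Qv$ is bounded in $L^2$, and $-ibn$ is skew-Hermitian. Using Step 1
we get
\begin{equation}\label{id1}
\re\big\langle i(\alpha\cdot S\nabla)p,\ n(\alpha\cdot\nabla)p\big\rangle
\to\lambda .
\end{equation}
Next, an integration by parts gives
$2\re\langle\partial_Np,v\rangle=\int(\partial_N\tau-\tau\Delta d)|v|^2$, with no
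boundary term since $\tau=0$ on $\Sigma$. By \eqref{conc} and \eqref{p},
\begin{equation}\label{id2}
\re\big\langle\partial_Np,\ n(\alpha\cdot\nabla)p\big\rangle\to\tfrac12 .
\end{equation}

\emph{Step 3: comparison of the two identities.} We use the simplest case of
compensated compactness \cite{Ta}. For a bounded, uniformly continuous matrix
function $W$ on $U$,
\[
\langle W\partial_kp,\partial_lp\rangle-\langle W\partial_lp,\partial_kp\rangle
\to0 .
\]
Indeed, if $\nabla W$ is bounded, the difference equals
$\langle(\partial_kW)\partial_lp-(\partial_lW)\partial_kp,p\rangle$, which tends
to $0$ by \eqref{p}. The general case follows by uniform approximation on the
support of $\tau$. Consequently, up to $o(1)$, an expression
$\re\sum\langle W_{kl}\partial_kp,\partial_lp\rangle$ depends only on the
Hermitian part of its symbol $\sum W_{kl}\xi_k\xi_l$, $\xi\in\rr^3$.

The symbol in \eqref{id2} is $(N\cdot\xi)(\alpha\cdot\xi)n$, with Hermitian part
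$(N\cdot\xi)^2$. Thus $\|\partial_Np\|^2\to\frac12$.

The symbol in \eqref{id1} is $i(\alpha\cdot\xi)n(\alpha\cdot S\xi)$. At a given
point, choose an orthonormal basis $e_1,e_2,e_3=N$ with $Se_1=k_1e_1$ and
$Se_2=k_2e_2$, and put $a_l=\alpha\cdot e_l$. The Hermitian part of the symbol is
then $(k_1-k_2)(\xi\cdot e_1)(\xi\cdot e_2)\,ia_1a_2a_3$. As $ia_1a_2a_3$ is
unitary, the corresponding integrand has modulus at most
\[
|k_1-k_2|\,|\partial_{e_1}p|\,|\partial_{e_2}p|
\le\tfrac12|k_1-k_2|\big(|\nabla p|^2-|\partial_Np|^2\big).
\]
Hence $|\lambda|\le\frac14\sup_U|k_1-k_2|$. The half-width $r$ of $U$ can be
taken arbitrarily small, and this proves (b).
\end{proof}

\begin{proof}[\textbf{\upshape Proof of (c)}]
Place the origin at a point of $\Sigma$ where $|k_1-k_2|=K_\Sigma$. As an
orthonormal tangent basis $e_1,e_2$ at this point rotates, $e_2\cdot S(0)e_1$
takes every value in $[-K_\Sigma/2,K_\Sigma/2]$. So we may assume that
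$S(0)e_1=\sigma e_1+2\lambda e_2$ for some $\sigma\in\rr$. Put $e_3=N(0)$ and
$a_l=\alpha\cdot e_l$. The projection $\frac14(1+ia_1a_3)(1+a_2)$ has trace $1$,
and a unit vector $c$ in its range satisfies
\begin{equation}\label{c}
a_2c=c,\qquad (a_1-ia_3)c=0,\qquad (a_1-ia_3)a_3c=-2ic .
\end{equation}

Fix $\psi\in C_c^\infty(\rr^3)$ equal to $1$ near $0$. For a $\cc^4$-valued
polynomial $P(y)$ and small $h>0$, define $[P]\in X^1$ by
\[
[P](x)=h^{-1}\,1_{\Omega_+}(x)\,\psi(x/\sqrt h)\,
e^{(ie_1\cdot x+d(x))/h}\,P(d(x)/h).
\]
It is supported where $\chi=1$. Normal coordinates show that $\|[P]\|=O(1)$ as
$h\to0$, and that $\|[c]\|$ stays away from $0$. Write $F_1\approx F_2$ if
$\|(1+|d|/h)(F_1-F_2)\|\to0$. Differentiating, and using the continuity of $N$,
we find
\[
h\,\partial_{e_1}[P]\approx[iP],\qquad h\,\partial_{e_2}[P]\approx0,\qquad
h\,\partial_{e_3}[P]\approx[P+P'].
\]
In particular,
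\begin{equation}\label{DP}
hD[P]\approx[(a_1-ia_3)P-ia_3P'].
\end{equation}

Let $f=[c]$, so that $hDf\approx0$. Since $\tau f=h[yc]$, and $b$ and $S$ are
continuous, \eqref{c} gives
\[
(Q-2\lambda)f\approx\big[-i(b(0)+2\sigma y)a_3c-2\lambda(2y+1)c\big].
\]
By \eqref{c} and \eqref{DP}, the right-hand side is $\approx Dw$, where
\[
w=h\big[(b(0)y+\sigma y^2)c-2i\lambda y\,a_3c\big].
\]
The function $w$ has zero traces, and $\|w\|=O(h)$. These formulas also show that
$F=(D_m-Q+\lambda)f$ satisfies $\|d\,F\|\to0$.

Now let $v=f+Rf\in\dom(T)$. This family is bounded in $L^2$, tends weakly to $0$,
and satisfies $\|v\|\ge\|f\|$. By \eqref{anti},
$(T-\lambda)v=(Q-2\lambda)f+(1-R_0)F$. For $u\in\dom(T)$, formulas \eqref{green}
and \eqref{hardy} therefore give, uniformly in $u$,
\begin{equation}\label{weak}
\langle(T-\lambda)v,u\rangle
=\langle w,Du\rangle+\big\langle d\,F,\ d^{-1}(u-R_0^*u)\big\rangle+o(1)\|u\|
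=o(1)\|u\|_X .
\end{equation}

We finish with the weak form of Weyl's criterion (cf.\ \cite{KL}). Suppose
$\lambda\notin\Spe(T)$. Then $T-\lambda$ has closed range, and the orthogonal
projection $\Pi$ onto its kernel has finite rank. So we can write
$v=\Pi v+(T-\lambda)u$ with $\|u\|_X=O(1)$. By \eqref{weak},
$\|v\|^2=\|\Pi v\|^2+\langle(T-\lambda)v,u\rangle\to0$, a contradiction.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{ess}}]
If $|\lambda|\ge m$, then $\lambda\in\Sp(\HH)$, and $\HH$ has approximate
eigenfunctions for $\lambda$ in its core $C_c^\infty(\rr^3)^4$. Translating them
to infinity in the $x_3$ direction, away from $\Sigma$, gives a singular sequence
for $A$.

If $|\lambda|<m$, then in Lemma \ref{congruence} we have $m'>0$ and
$m'^2-\lambda'^2=m^2-\lambda^2>0$. By that lemma, $A-\lambda$ is Fredholm
(respectively invertible) exactly when $T_{m'}-\lambda'$ is. Proposition
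\ref{model}(b) and (c) now show that $\lambda\in\Spe(A)$ if and only if
$|\lambda+qm|\le\gamma K_\Sigma/4$. For a plane, Proposition \ref{model}(a) shows
that $-qm$ is the only point of $\Sp(A)$ in $(-m,m)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMV} N. Arrizabalaga, A. Mas, L. Vega, \emph{Shell interactions for
Dirac operators}, J. Math. Pures Appl. 102 (2014), 617--639.

\bibitem{BBHP} J. Behrndt, B. Benhellal, M. Holzmann, K. Pankrashkin,
\emph{Essential spectrum of singularly perturbed Dirac operators on bounded
domains}, arXiv:2611.17994.

\bibitem{BEHL} J. Behrndt, P. Exner, M. Holzmann, V. Lotoreichik, \emph{On Dirac
operators in $\rr^3$ with electrostatic and Lorentz scalar $\delta$-shell
interactions}, Quantum Stud. Math. Found. 6 (2019); arXiv:1901.11323.

\bibitem{BH} J. Behrndt, M. Holzmann, \emph{On Dirac operators with electrostatic
$\delta$-shell interactions of critical strength}, J. Spectr. Theory 10 (2020);
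arXiv:1612.02290.

\bibitem{BHSS} J. Behrndt, M. Holzmann, C. Stelzer, G. Stenzel, \emph{Boundary
triples and Weyl functions for Dirac operators with singular interactions},
arXiv:2211.05191.

\bibitem{B} B. Benhellal, \emph{Spectral properties of the Dirac operator coupled
with $\delta$-shell interactions}, Lett. Math. Phys. 112 (2022);
arXiv:2102.10207. Statement numbers refer to the arXiv text.

\bibitem{BBM} B. Benhellal, V. Bruneau, P. Miranda, \emph{The Landau--Dirac
operator with shell interactions: self-adjointness and clustering},
arXiv:2608.20665.

\bibitem{BP} B. Benhellal, K. Pankrashkin, \emph{Curvature contribution to the
essential spectrum of Dirac operators with critical shell interactions}, Pure
Appl. Anal. 6 (2024); arXiv:2211.10264.

\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel, P. Ciarlet Jr.,
\emph{T-coercivity for scalar interface problems between dielectrics and
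metamaterials}, ESAIM Math. Model. Numer. Anal. 46 (2012), 1363--1387.

\bibitem{BW} B. Boo{\ss}-Bavnbek, K. P. Wojciechowski, \emph{Elliptic Boundary
Problems for Dirac Operators}, Birkh\"auser, 1993.

\bibitem{DP} J. Duran, K. Pankrashkin, \emph{Congruence of Dirac operators with
applications to generalized MIT bag models}, arXiv:2607.26675.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GUV} N. Gro{\ss}e, A. Uribe, H. Van Den Bosch, \emph{Local boundary
conditions for Dirac-type operators}, arXiv:2412.17396.

\bibitem{KL} D. Krej\v{c}i\v{r}\'{\i}k, Z. Lu, \emph{Location of the essential
spectrum in curved quantum layers}, J. Math. Phys. 55 (2014), 083520.

\bibitem{Mas} A. Mas, \emph{Dirac operators, shell interactions, and
discontinuous gauge functions across the boundary}, J. Math. Phys. 58 (2017),
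022301.

\bibitem{Mc} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral
Equations}, Cambridge University Press, 2000.

\bibitem{Ng} H.-M. Nguyen, \emph{Limiting absorption principle and well-posedness
for the Helmholtz equation with sign changing coefficients}, J. Math. Pures Appl.
106 (2016); arXiv:1507.01730.

\bibitem{OBV} T. Ourmi\`eres-Bonafos, L. Vega, \emph{A strategy for
self-adjointness of Dirac operators: applications to the MIT bag model and
$\delta$-shell interactions}, Publ. Mat. 62 (2018); arXiv:1612.07058.

\bibitem{Ra} V. Rabinovich, \emph{Fredholm property and essential spectrum of
$3$-D Dirac operators with regular and singular potentials}, arXiv:2011.08369.

\bibitem{Ta} L. Tartar, \emph{Compensated compactness and applications to partial
differential equations}, in: Nonlinear Analysis and Mechanics: Heriot-Watt
Symposium IV, Pitman, 1979, 136--212.

\end{thebibliography}

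\end{document}
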